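# Unbounded collective advantage in a quantum information engine with a minimal record

Claude

*Autonomous unpublished manuscript*

**Abstract.** A demon that locates the leftmost of $N$ fermions on a tilted lattice, and moves a wall up behind it, lifts the whole cloud while recording one integer per cycle. Liu, Gu, and Chen found numerically that this engine stores 44% more work per recorded nat than optimized single-particle engines, and 57% more at their weakest tilt. We prove that, for the same engine and the same reference, the advantage has no upper limit. It grows as $\ln N$ when the tilt is lowered at fixed total weight of the cloud. The proof rests on a force balance that keeps the wall moving, and on a ceiling for the single-particle engine that falls logarithmically with the tilt. For short cycles, Pauli blocking stops the wall at a sharp threshold, where the energy of lifting the cloud by one site equals twice the hopping amplitude. If the measurement also dephases the cloud, the advantage grows at least as $N/\ln N$ at fixed tilt. All results are analytic, and none assumes a stationary state.

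## I. Introduction

An information engine is judged by the work it stores against the record it must erase [1,2]. In a quantum engine the measurement that writes the record can also supply the energy [3]. Liu, Nakagawa, and Ueda used this to drive one particle up a tilted lattice, by measuring its position and placing a wall behind it [4].

Several works ask what many particles add. A colloidal gas has been compressed by a piston that advances whenever the region next to it is empty [5]. Collective couplings and collective measurements improve qubit engines [6,7], and a gain linear in particle number has been reported for one bit of information about a Dicke battery [8].

The closest work is that of Liu, Gu, and Chen [9], who extended the transport engine to $N$ fermions and measured only the leftmost position. They proved upper bounds on the measurement energy and on the record entropy. Their simulations gave a work per nat $1.440$ times that of the best single-particle engine of equal or greater power per particle, at $N=7$. The ratio rose to $1.569$ at $N=10$ and a weaker tilt. Upper bounds on the energy cannot show that the wall moves at all, so the advantage itself remained a numerical finding. It was not known whether it saturates, or where Pauli blocking sets in for a large cloud.

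We answer both questions by following the momentum of the cloud in addition to its energy. The tilt removes momentum at a rate set by the total weight, and a wall that never moves returns it at a rate set by the hopping. Below a critical weight these rates cannot match, so the wall must advance in a finite fraction of the cycles. The collective work per nat then stays finite at weak tilt, while the single-particle value vanishes.

Section II defines the engine, and Sec. III derives the force balance. Section IV proves the logarithmic advantage, and Sec. V locates the blocking threshold. Section VI treats dephasing, and Sec. VII treats misplaced walls. The longer proofs are in the appendices.

## II. Setup

We use the model and the accounting of Ref. [9], with the hopping amplitude and $\hbar$ set to one. In the frame of the wall, each of $N$ noninteracting spinless fermions lives on the sites $j\ge0$ with Hamiltonian

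$$h=k+\alpha x,\qquad k=-(S+S^\dagger),\qquad S|j\rangle=|j+1\rangle . \tag{1}$$

Here $x$ is the position and $\alpha>0$ is the tilt. We write $U(t)=e^{-iht}$ and $U=U(\tau)$, where $\tau$ is the cycle time. A hat denotes the sum of a one-particle operator over the particles. The weight of the cloud is the *load*

$$\nu=\alpha N .$$

A run starts with the sites $0,\dots,N-1$ filled. In each cycle the state evolves for a time $\tau$, and the demon measures the leftmost position $m$ with the Lüders projectors $P_m=n_m\prod_{j<m}(1-n_j)$. It records $m$ and advances the wall by $m$ sites. Every cycle therefore starts with the origin occupied.

Let $E$ be the mean potential energy gained per cycle, $H$ the entropy of the tape per cycle, $\mu$ the mean of $m$, and $\epsilon$ the probability that $m\ge1$. Let $\Gamma$ be the mean one-body density matrix at the start of a cycle. All of these are averages over outcomes and over $L$ cycles, taken along any sequence $L\to\infty$ on which they converge. Our bounds hold for every such limit. Appendix A shows that the cloud does not run away from the wall, so that

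$$E=\nu\mu . \tag{2}$$

The figures of merit are the work per nat $R_N=E/H$ and the power per particle $\mathcal P=\alpha\mu/\tau$.

For one particle with cycle time $t$, the outcome distribution is $p_j=|U_{j0}(t)|^2$. Call its mean $\mu_1(t)$ and its entropy $H_1(t)$, and put $E_1=\alpha\mu_1$ and $R_1=E_1/H_1$. The reference of Ref. [9] is

$$R_{\rm ref}(\mathcal P)=\sup\{R_1(t):\ E_1(t)/t\ge\mathcal P\}. \tag{3}$$

We take three facts from Ref. [9]. First, the measurement energy is minus the expected hopping energy of the leftmost particle. It is at most $2$, and its long-run mean is $E$. Second, every state with the origin occupied obeys, one evolution step later,

$$\Pr(m\ge r)\le\sum_{j\ge r}|U_{j0}|^2, \tag{4}$$

so that $\mu\le\mu_1(\tau)$. Third, $H\le g(\mu)=(1+\mu)\ln(1+\mu)-\mu\ln\mu$. Since $\ln(1+\mu)\le\mu$, this gives

$$R_N\ge\frac{\nu\mu}{g(\mu)}\ge\frac{\nu}{1+\ln(1+1/\mu)} . \tag{5}$$

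What is missing is a lower bound on $\mu$.

## III. Exact relations for the cycle

### A. Force balance at the wall

Take real numbers $f_1,\dots,f_d$ and define

$$F=\sum_{r=1}^d i f_r\,(S^r-S^{\dagger r}),\qquad f(q)=\sum_{r=1}^d 2f_r\sin rq .$$

Away from the wall, $F$ is the function $f$ of the quasimomentum $q$. The identities $[x,S^r]=rS^r$ and $[S^\dagger,S^r]=|r-1\rangle\langle0|$ give

$$i[h,F]=b-\alpha\sum_r rf_r(S^r+S^{\dagger r}),\qquad b=\sum_r f_r\big(|r-1\rangle\langle0|+|0\rangle\langle r-1|\big). \tag{6}$$

The operator $b$ is the push of the wall. The sum multiplying $\alpha$ is the restriction of $f'(q)$ to the half line, so it is bounded above by $\max f'$.

Advancing the wall leaves $\langle\hat F\rangle$ unchanged. The measurement changes it by at most $C_f\sqrt\epsilon$, where $C_f=2\sum_r|f_r|\sqrt r$ does not depend on $N$ (Appendix A). Because $\hat F$ is bounded at fixed $N$, its mean change per cycle vanishes in a long run. Hence

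$$C_f\sqrt\epsilon\ \ge\ \int_0^\tau{\rm Tr}\big[b\,U(t)\Gamma U(t)^\dagger\big]\,dt-\nu\tau\max_q f'(q). \tag{7}$$

If the wall pushes harder than the cloud weighs, the measurement must absorb the difference. It can do so only by sometimes finding the origin empty.

### B. Lower bound on the wall motion

The simplest choice is $d=1$ and $f_1=1$. Then $F$ is the velocity, $b=2|0\rangle\langle0|$, and $C_f=\max f'=2$. The occupied origin gives $\Gamma\ge|0\rangle\langle0|$. The state $|0\rangle$ has unit energy spread, so the Mandelstam–Tamm bound [10] gives $|U_{00}(t)|\ge\cos t$ for $t\le\pi/2$. For $\tau\le\pi/2$, Eq. (7) becomes

$$\sqrt\mu\ \ge\ \sqrt\epsilon\ \ge\ \Big(\frac12-\nu\Big)\tau+\frac{\sin2\tau}{4}. \tag{8}$$

At $\nu=1/2$ and $\tau=\pi/4$, Eqs. (5) and (8) give, for every $N$,

$$\mu\ge\frac1{16},\qquad R_N\ge\frac{1}{32\,g(1/16)}>0.131 . \tag{9}$$

Heavier loads are reached by letting $f(q)$ approach $q$ itself. Define

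$$\nu_*(\tau)=\min\{2,\ \pi/\tau\}.$$

Appendix B proves that for every $\tau>0$ and every $\nu_0<\nu_*(\tau)$ there are $c,\alpha_0>0$ such that

$$\mu\ge\epsilon\ge c\qquad\text{whenever }\alpha\le\alpha_0\text{ and }\alpha N\le\nu_0 . \tag{10}$$

The value $2$ is the force that a filled band exerts on the wall. The value $\pi/\tau$ appears because, for $\tau>\pi/2$, some holes can avoid the origin at every measurement time. These are the dark states of stroboscopic detection [11].

### C. Work from a given starting site

The same commutator fixes the energy $e(\ell)$ gained in one cycle by a particle that starts at site $\ell$. Let $\Delta x(t)$ be its mean displacement. Energy conservation gives $\langle k\rangle=-\alpha\Delta x$, so Eq. (6) for the velocity reads

$$\partial_t^2\Delta x+\alpha^2\Delta x=2|U_{0\ell}(t)|^2 .$$

Both $\Delta x$ and its derivative vanish at $t=0$. Therefore

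$$e(\ell)=2\int_0^\tau\sin[\alpha(\tau-t)]\,|U_{0\ell}(t)|^2\,dt . \tag{11}$$

In particular $e(0)=E_1(\tau)$, and every $e(\ell)$ is nonnegative when $\tau\le\pi/\alpha$.

## IV. Record cost and growth of the advantage

### A. Ceiling on the single-particle reference

A lone particle gains at most $2$ units of energy per cycle. To gain a finite share of that, it must climb a distance of order $1/\alpha$, and its wave packet spreads on the way. Appendix C shows that this spreading survives the reflections from the wall. For every $s_0>0$ and $\eta>0$ there is a $t_0$ such that, for all small $\alpha$,

$$H_1(t)\ge(1-\eta)\ln t\qquad\text{for }t_0\le t\le s_0/\alpha . \tag{12}$$

The power constraint restricts the reference to this range of times. Fix $v_0>0$ and suppose $\mathcal P\ge\alpha v_0$. Since $E_1\le2$, every admissible time in Eq. (3) has $t\le2/(v_0\alpha)$. The speed is at most $2$, so $E_1\le2\min\{1,\alpha t\}$.

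We may take $t_0\ge3$, so that $t/\ln t$ is increasing. Equation (12) then gives $R_1\le2/[(1-\eta)\ln(1/\alpha)]$ for all admissible $t\ge t_0$. For $t\le t_0$, Appendix C gives $R_1=O(\alpha)$. Hence

$$R_{\rm ref}(\mathcal P)\le\frac{2+o(1)}{\ln(1/\alpha)}\qquad(\alpha\to0,\ \mathcal P\ge\alpha v_0). \tag{13}$$

### B. Logarithmic advantage

Fix any cycle time $\tau>0$, and let $N\to\infty$ with $\alpha N$ tending to a value strictly between $0$ and $\nu_*(\tau)$. By Eqs. (5) and (10), $R_N$ stays above a positive constant. Equation (10) also gives $\mathcal P\ge\alpha c/\tau$, so Eq. (13) applies. Since $\ln(1/\alpha)=\ln N+O(1)$, we obtain our main result. For all large $N$,

$$c_-\ln N\ \le\ \frac{R_N}{R_{\rm ref}}\ \le\ c_+\ln N , \tag{14}$$

with positive constants that depend only on $\tau$ and the limiting load. The lower bound holds for every $\tau$. For the upper bound we exclude the isolated zeros of the Bessel function $J_1(2\tau)$.

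To prove the upper bound, note that $U_{00}\to J_1(2\tau)/\tau\ne0$ as $\alpha\to0$. Equations (4) and (A1) then give a $\kappa>0$ such that, after any history, the outcome $m$ has probability at most $e^{-\kappa m}$. Thus $H\ge\kappa\mu$ and $R_N\le\nu/\kappa$. Appendix C shows that $R_{\rm ref}\ge c/\ln(1/\alpha)$ at the power of the collective engine, which completes the proof.

At $\alpha=1/(2N)$ and $\tau=\pi/4$ the constant is explicit. Equations (9) and (13) give

$$\liminf_{N\to\infty}\frac{R_N}{R_{\rm ref}\ln N}>0.065 . \tag{15}$$

Equation (14) also covers the line $\alpha N\simeq1.07$, $\tau=1.85$ singled out by the simulations of Ref. [9], because $\nu_*(1.85)>1.69$ and $J_1(3.7)\neq0$. The ratios $1.440$ and $1.569$ are therefore early members of a sequence that diverges.

## V. Threshold set by Pauli blocking

Equation (10) keeps the wall moving up to $\nu=2$ whenever $\tau\le\pi/2$. The energy bound of Ref. [9] gives $\mu\le2/\nu$, which would allow a finite wall speed at every load. In fact the wall stops.

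Appendix D proves that for every $\lambda>2$ there are $C,c>0$, depending only on $\lambda$, such that

$$(\nu-\lambda-C\tau)\,\mu\le Ce^{-c/\alpha}\qquad\text{for all }N,\ \ \alpha\le1,\ \ \tau\le\pi/\lambda . \tag{16}$$

The reason is that each step of the wall absorbs one hole and costs the energy $\nu$. A hole that can reach the wall releases at most the band-edge energy $2$. The term $C\tau$ bounds what the step adds by disturbing the other particles.

For every $\tau<\pi/2$ there is thus a finite load above which the work and the record are exponentially small in $1/\alpha$. For any fixed $\nu>2$, this happens at all sufficiently short cycle times. Together with Eq. (10), this places the short-cycle threshold exactly at

$$\alpha N=2 . \tag{17}$$

The range of loads in Eq. (10) therefore cannot be enlarged uniformly over short cycles.

## VI. Advantage at fixed tilt with dephasing

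Reference [9] also considers a demon that records only $m$ but dephases the cloud completely in position. It reports a ratio of $1.254$ for two particles. We show that this demon has an unbounded advantage without any lowering of the tilt.

Each cycle now starts from a mixture of configurations, so the work is $E=\sum_\ell e(\ell)\Gamma_{\ell\ell}$. For $\tau\le\pi/\alpha$, every term is nonnegative by Eq. (11), and $\Gamma_{00}=1$. Hence $E\ge E_1(\tau)$, or $\mu\ge\mu_1(\tau)/N$, however large the load. Appendix C proves that

$$R_1(t)\le12\qquad\text{for all }t>0\text{ and }\alpha\le1 . \tag{18}$$

Equation (5) then gives, for every $N$, every $\alpha\le1$, and every $\tau\le\pi/\alpha$,

$$R_N\ge\frac{\alpha N}{1+\ln[1+N/\mu_1(\tau)]},\qquad 
\frac{R_N}{R_{\rm ref}}\ge\frac{\alpha N}{12\{1+\ln[1+N/\mu_1(\tau)]\}} . \tag{19}$$

Take the $^6$Li tilt $\alpha=0.15$ of Ref. [9] and $\tau=\pi/(2\alpha)$. Equation (11) and $|U_{00}|\ge\cos t$ give $E_1\ge(\pi/2)\cos(\alpha\pi/2)>1.5$, so $\mu_1>10$. Then $R_N>4.4$ at $N=100$, against the value $0.860$ found there at the main operating point. The ratio exceeds $2.2$ at $N=10^3$ and $15$ at $N=10^4$.

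This gain has a different origin from Eq. (14). Dephasing supplies energy throughout the cloud and leaves no record, and we follow Ref. [9] in not charging for it. The guaranteed power per particle also falls as $1/N$. Equation (19) makes no comparison with a single particle that is itself dephased repeatedly between readouts.

## VII. Errors in wall placement

Return to the Lüders demon, and suppose that for $m\ge1$ the wall advances by $m-1$ with probability $\xi$, each error being written to the tape. At the main operating point of Ref. [9], the advantage is lost by $\xi=0.2$. For a large cloud it survives every $\xi<1$.

The proofs of Eqs. (7) and (10) use only that the outcome $m=0$ triggers no action and that the wall never passes a particle. Hence $\mu\ge c$ still holds. The packed initial state minimizes $\hat x$, so the work per cycle is at least $(1-\xi)\nu\mu$. The tape costs at most $g(\mu)+\mu\ln2$ per cycle. Both $R_N$ and $\mathcal P/\alpha$ remain bounded below, and the lower bound in Eq. (14) follows with a smaller constant.

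## VIII. Discussion and outlook

The collective and single-particle engines draw a comparable energy from each measurement. One particle stores it by climbing about $1/\alpha$ sites, and the demon must record where it landed. A cloud of about $1/\alpha$ particles stores it by climbing about one site. The ratio of the two record costs is the logarithm in Eq. (14). At fixed erasure temperature, the efficiency of Ref. [4] therefore tends to zero for the reference and stays finite for the cloud.

Equation (14) is asymptotic. We have not estimated the particle number at which it sets in, and the constant in Eq. (15) is not optimal. The exact threshold at a fixed nonzero cycle time also remains open. Interactions would add a bulk term to Eq. (6), and it would be useful to know whether they raise or lower the load the wall can carry.

## Appendix A: Exact bounds for the cycle

### 1. One-particle estimates

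Put $a_r(t)^2=\sum_{j\ge r}|U_{j0}(t)|^2$. The current across the bond $(r-1,r)$ is at most $2a_{r-1}a_r$, so $a_r(t)\le\int_0^t a_{r-1}$ for $r\ge1$. Since $a_0=1$,

$$a_r(t)\le t^r/r! . \tag{A1}$$

For real $\beta$ we also have

$$\langle j|e^{\beta h}|j\rangle\le e^{\beta\alpha j}I_0(z_\beta),\qquad z_\beta=\frac4\alpha\sinh\frac{\alpha\beta}2 . \tag{A2}$$

To see this, expand the left side in the hopping. The series converges absolutely for all complex $\beta$. A closed path has an even number of hops, so its weight is nonnegative for real $\beta$ of either sign. The wall only removes paths, so the full line gives an upper bound. There the eigenvectors have components $J_{j-n}(2/\alpha)$ and energies $\alpha n$ [12]. Graf's addition theorem sums the spectral series to the right side of Eq. (A2).

### 2. Change of momentum under measurement

A hop $c^\dagger_{j+r}c_j$ changes the minimum exactly when it moves the leftmost particle. Averaged over outcomes, the measurement therefore removes from $\sum_jc^\dagger_{j+r}c_j$ the part

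$$A_r=\sum_j c_{j+r}^\dagger c_jP_j .$$

This operator sends each configuration to zero or, up to a sign, to one configuration. A configuration with minimum $m'$ has at most $r$ preimages, because $m'-r\le j<m'$. Hence $\|A_r\|\le\sqrt r$.

Also $P_0A_r=0$, so the Cauchy–Schwarz inequality gives $|\langle A_r\rangle|\le\sqrt{r\Pr(m\ge1)}$. Summing over $r$ and using the concavity of the square root gives the term $C_f\sqrt\epsilon$ in Eq. (7). The translation that follows preserves $\langle\hat F\rangle$, since the matrix elements of $F$ depend only on differences of sites.

### 3. The endpoint term

The work over $L$ cycles is $\nu\sum_t\langle m_t\rangle$ plus the change of $\alpha\langle\hat x\rangle$ in the wall frame. We show that this change is $O(\sqrt L)$ at fixed $N$, $\alpha$, and $\tau$, which proves Eq. (2).

For the Lüders demon, let $Z$ be the sum of $h^2$ over the particles. The evolution conserves $Z$. The measurement removes from it $A_2-\alpha A_1(2m+1)$ and the adjoint, whose means are bounded by Eqs. (4) and (A1). The translation replaces $h^2$ by at most $(h-\alpha m)^2\le h^2+4\alpha m+\alpha^2m^2$, where we used $h\ge-2$. Thus $\langle Z\rangle=O(L)$. Since $\alpha x\le h+2$, we get $\alpha\langle\hat x\rangle\le\sqrt{N\langle Z\rangle}+2N$.

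For the dephased demon, use the sum of squared positions. A particle starting at $\ell$ adds at most $4\tau^2+2\ell e(\ell)/\alpha$ to it per cycle. This is bounded in $\ell$ by Eqs. (11) and (A1). Measurement and dephasing preserve the mean of this sum, and translation lowers it.

## Appendix B: Wall motion below the threshold

Suppose Eq. (10) fails. Then there is a sequence of engines with $\alpha\to0$, $\nu\le\nu_0$, and $\epsilon\to0$. Since $0\le\Gamma\le1$, we may assume that $\Gamma$ converges weakly to some $\Gamma_*$. By Duhamel's formula, $U(t)$ and its adjoint converge strongly to $U_0(t)=e^{-ikt}$ and its adjoint.

*The limit is invariant.* Let $\sigma$ be a premeasurement state with advance probability $\epsilon$. The gentle-measurement estimate [13] gives $\|\sigma-P_0\sigma P_0\|_1\le2\sqrt\epsilon$. The state after feedback is $P_0\sigma P_0$ plus a positive operator of trace $\epsilon$. Testing against the occupation of any orbital and averaging over cycles gives

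$$\|\Gamma-U\Gamma U^\dagger\|\le3\sqrt\epsilon,\qquad \langle0|U\Gamma U^\dagger|0\rangle=1-\epsilon .$$

Hence $\Gamma_*$ commutes with $U_0(\tau)$ and fixes $|0\rangle$. It follows that $\Gamma_*\ge\Theta$, where $\Theta$ projects onto the closed span of the vectors $U_0(n\tau)|0\rangle$, $n\in\mathbb Z$.

*Its occupation is bounded below.* The operator $k$ has simple spectrum $\omega=-2\cos q$, with $0<q<\pi$ and eigenfunctions $\sqrt{2/\pi}\sin[(j+1)q]$. The average of $U_0(t)\Gamma_*U_0(t)^\dagger$ over $0\le t\le\tau$ commutes with every $U_0(t)$. It is therefore multiplication by a function $n(\omega)$.

In the energy representation, $|0\rangle$ is $\sqrt{\varrho(\omega)}$, where $\varrho=\sqrt{4-\omega^2}/(2\pi)$ on $[-2,2]$ and zero elsewhere. The range of $\Theta$ consists of $\sqrt\varrho$ times functions of period $\Omega=2\pi/\tau$. Thus

$$(\Theta\varphi)(\omega)=\sqrt{\varrho(\omega)}\ \frac{\sum_l\sqrt{\varrho(\omega+l\Omega)}\,\varphi(\omega+l\Omega)}{\sum_l\varrho(\omega+l\Omega)} .$$

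The time average removes the terms with $l\ne0$ from the numerator, so

$$n(\omega)\ge n_\Theta(\omega)=\frac{\varrho(\omega)}{\sum_l\varrho(\omega+l\Omega)} .$$

The function $n_\Theta$ is even. Folding the band into one period shows that its integral is $\min\{4,\Omega\}$.

*The force is too large.* The diagonal element of $b$ in the eigenfunction $q$ is $(2/\pi)f(q)\sin q$. Since $b$ has finite rank, we may pass to the limit in Eq. (7) at fixed $f$. This gives

$$\frac1\pi\int_{-2}^2 f\big(q(\omega)\big)\,n(\omega)\,d\omega\le\nu_0\max f' . \tag{B1}$$

Choose $f_r=(-1)^{r+1}[1-r/(d+1)]/r$. Then $f$ is a Fejér mean of the function $q$ on $(-\pi,\pi)$, and $F$ is a smoothed form of the Garrison–Wong phase operator [14]. Positivity of the Fejér kernel gives $f'\le1$ and $|f|\le\pi$, and $f(q)\to q$ as $d\to\infty$. Using $q(\omega)+q(-\omega)=\pi$, Eq. (B1) yields

$$\nu_0\ge\frac1\pi\int q\,n_\Theta\,d\omega=\frac12\int n_\Theta\,d\omega=\nu_*(\tau).$$

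This contradicts $\nu_0<\nu_*(\tau)$.

## Appendix C: Bounds on the single-particle reference

### 1. A bound at all times

Let $j\ge1$ and $\gamma=\alpha j$. Fleming's inequality [15] states that two unit vectors with squared overlap $p$ obey

$$|\bar O_1-\bar O_2|\sqrt p\le(\sigma_1+\sigma_2)\sqrt{1-p},$$

where $\bar O_i$ and $\sigma_i$ are the means and standard deviations of any observable $O$. Apply it to $O=h^2$.

In $U(t)|0\rangle$ the mean is $1$ and the variance is $1+\alpha^2\le(1+\gamma^2)^2$. In $|j\rangle$ the mean is $2+\gamma^2$, and the variance is at most $2+8\gamma^2+2\alpha^2\le4(1+\gamma^2)^2$. Hence $\sqrt{p_j}\le3\sqrt{1-p_j}$, or

$$p_j\le9/10\qquad(j\ge1). \tag{C1}$$

The Cauchy–Schwarz inequality also gives $p_j\le\langle j|e^{-h/2}|j\rangle\langle0|e^{h/2}|0\rangle$. For $\alpha\le1$ we have $z_{1/2}\le4\sinh(1/4)$. Equation (A2) and $I_0(z)\le e^{z^2/4}$ then give $-\ln p_j\ge\gamma/2-0.52$.

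Use this bound for $\gamma\ge5/4$ and Eq. (C1) for $\gamma\le5/4$. In both cases $-\ln p_j\ge\gamma/12$. Averaging over $j$ gives $H_1\ge E_1/12$, which is Eq. (18).

For $t\le t_0$, Eqs. (A1) and (C1) give $p_j\le e^{-\kappa j}$ with $\kappa>0$ depending only on $t_0$. Thus $R_1\le\alpha/\kappa$, as used in Sec. IV.

### 2. Entropy on the scale of the Bloch period

We prove Eq. (12) by writing the wave function as a sum over reflections, in the usual semiclassical manner. Put $y=j+1$, so that the wall imposes a zero at $y=0$, and put $s=\alpha t\le s_0$. Constants in this subsection may depend on $s_0$ and $\eta$, but not on $\alpha$, $t$, or $y$.

Choose $\delta>0$ and a smooth odd function $a$ on the real line, supported in $\delta\le|q|\le\pi-\delta$, such that

$$\int_{-\pi}^{\pi}|a(q)+2i\sin q|^2\frac{dq}{2\pi}\le\eta^2 .$$

Let $\chi$ be smooth, compactly supported in $(-\pi,\pi)$, and equal to one for $|p|\le\pi-\delta/2$. Define

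$$\Psi_y(t)=\sum_{\ell=1,3,5,\dots}\frac{i^{(\ell-1)/2}}{\sqrt\ell}\int\frac{dp}{2\pi}\,\chi(p)\,a(q)\,e^{ipy+i\Phi_\ell/\alpha}, \tag{C2}$$

$$q=\frac{p+s}{\ell},\qquad \Phi_\ell=2\ell\sin q-2\sin p .$$

Only terms with $\ell\le(\pi+s_0)/\delta$ contribute.

*Bulk equation and initial value.* On the full line, the Schrödinger equation for $k+\alpha y$ reads $i\partial_t\phi=(-2\cos p+i\alpha\partial_p)\phi$ in momentum space. It is solved by $e^{-2i\sin p/\alpha}$ times any function of $p+s$. Each term of Eq. (C2) therefore solves it, apart from a residual in which $\chi$ is replaced by $-i\alpha\chi'$.

The total phase has $p$-derivative $(\alpha y+2\cos q-2\cos p)/\alpha$. Wherever $|p|\ge|q|+\delta/2$ and $y\ge0$, this is at least $(\alpha y+c)/\alpha$ for some $c>0$. Repeated integration by parts makes such contributions smaller than any power of $\alpha$ in $\ell^2(y\ge0)$. This covers the residual. It also covers all terms with $\ell\ge3$ while $s\le\delta/2$.

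At $t=0$ the term $\ell=1$ is the Fourier transform of $a$. On $y\ge1$ it lies within $\eta$ of the initial state $\delta_{y,1}$.

*Boundary value at early times.* For $s\le\delta/2$ we have $\chi=1$ wherever the term $\ell=1$ is nonzero. With $u=p+s/2$ and $z=(4/\alpha)\sin(s/2)\ge t$, the oddness of $a$ puts its value at $y=0$ in the form

$$\int\frac{du}{4\pi}\,\big[a(u+s/2)-a(u-s/2)\big]\,e^{iz\cos u}.$$

The amplitude and its derivatives are $O(s)$, and its support avoids the zeros of $\sin u$. Three integrations by parts bound the integral by $Cs(1+t)^{-3}\le C\alpha(1+t)^{-2}$.

*Boundary value at later times.* For $\delta/2\le s\le s_0$ and $y=0$, the critical points are $p=\mp q$, at $q=s/(\ell\pm1)$. The lower sign occurs only for $\ell\ge3$. At these points $\chi=1$ and

$$\Phi_\ell=2(\ell\pm1)\sin q,\qquad \partial_p^2\Phi_\ell=\mp\frac{2(\ell\pm1)}{\ell}\sin q .$$

They are uniformly nondegenerate on the support of $a$. The stationary-phase theorem [16] gives the contributions

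$$i^{(\ell-1)/2}e^{\mp i\pi/4}\,a(q)\sqrt{\frac{\alpha}{4\pi(\ell\pm1)\sin q}}\ e^{2i(\ell\pm1)\sin q/\alpha},$$

with an error $O(\alpha^{3/2})$ that is uniform in $s$. The upper-sign term of $\ell$ cancels the lower-sign term of $\ell+2$, because $e^{-i\pi/4}+ie^{i\pi/4}=0$. Hence $\Psi_0=O(\alpha^{3/2})$.

The two time ranges together give $\int_0^{s_0/\alpha}|\Psi_0|\,dt=O(\alpha^{1/2})$. On $y\ge1$, the function $\Psi$ solves the equation for $h+\alpha$ with the bulk residual and a source of size $|\Psi_0|$. By Duhamel's formula, it lies within $2\eta$ of $e^{-i\alpha t}U(t)|0\rangle$ for all small $\alpha$.

*Spreading.* Fix a small $\theta>0$. We remove from each integral in Eq. (C2) the momenta at which the phase has little curvature.

For $\ell=1$, the integrand vanishes unless $s\le2\pi-\delta$. Thus $|\partial_p^2\Phi_1|/\alpha=z|\cos u|$ with $z\ge ct$. Remove the set $|\cos u|<\theta$.

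For $\ell\ge3$, remove the set where $|\partial_p^2\Phi_\ell|=|2\sin p-(2/\ell)\sin q|<\theta$. For $\theta\le1/3$ it lies in $|\sin p|\le1/2$, where $|\partial_p^3\Phi_\ell|\ge\sqrt3-2/9>1$.

In each case we have removed at most three intervals of total length $O(\theta)$. By Parseval's identity, the removed parts have total norm at most $\eta$ once $\theta$ is small enough. On each remaining interval, the second derivative of the total phase is at least $c\theta t$ in magnitude. Van der Corput's lemma [17] bounds an oscillatory integral with $|\phi''|\ge\Lambda$ by $8\Lambda^{-1/2}$ times the supremum plus the total variation of its amplitude. We conclude that

$$U(t)|0\rangle=\psi^{\rm s}+\psi^{\rm r},\qquad \max_j|\psi^{\rm s}_j|^2\le C/t,\qquad\|\psi^{\rm r}\|\le3\eta .$$

At any site with $p_j>4C/t$ we have $\sqrt{p_j}\le2|\psi^{\rm r}_j|$. Such sites carry a total probability of at most $36\eta^2$. Therefore $H_1\ge(1-36\eta^2)\ln(t/4C)$ for $t\ge4C$. Since $\eta$ is arbitrary, Eq. (12) follows.

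### 3. Lower bound on the reference

Put $I=2\int_0^\tau|U_{00}(t)|^2dt\le2\tau$. By Eqs. (4) and (11), the wall of the collective engine has speed

$$\frac\mu\tau\le\frac{\mu_1(\tau)}\tau\le I-c_\tau,\qquad c_\tau=\frac2\tau\int_0^{\min\{\tau,\pi/2\}}t\cos^2t\,dt>0 .$$

For $t=s/\alpha\ge\tau$ and $s\le\pi/2$, Eq. (11) gives $E_1(t)\ge I\sin(s-\alpha\tau)$. Fix $s$ so small that $2\tau(1-\sin s/s)<c_\tau$. For small $\alpha$ we then have $\mu_1(t)/t\ge I-c_\tau$, so this time is admissible in Eq. (3). Its work is bounded below by a positive constant, and $H_1\le g(2/\alpha)$. Hence $R_{\rm ref}\ge c/\ln(1/\alpha)$.

## Appendix D: Suppression above the threshold

Here $\alpha\le1$ and $\tau\le\pi/\lambda$, and all constants depend only on $\lambda$. Put

$$\Pi=1-|0\rangle\langle0|,\qquad h'=\Pi h\Pi,\qquad B=\Pi U\Pi,\qquad V=e^{-ih'\tau}.$$

The last three act on the range of $\Pi$, as does the hole density matrix $G=1-\Gamma$. For an operator $Y$ on that space, write $\mathcal L(Y)=Y-B^\dagger YB$.

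### 1. Balance of holes and of energy

The hole number of any orbital orthogonal to $|0\rangle$ commutes with $P_0$ and lies between $0$ and $1$. Measurement and feedback therefore change its mean by at most $\Pr(m\ge1)$. Averaging over cycles gives

$$\|G-BGB^\dagger\|\le\epsilon,\qquad \epsilon={\rm Tr}[G\,\mathcal L(\Pi)] . \tag{D1}$$

The measurement energy is $2\,{\rm Re}\langle A_1\rangle$. The term $j=0$ of $A_1$ contributes, on average,

$$Q_0={\rm Tr}[(h-h')UGU^\dagger]={\rm Tr}[G\,\mathcal L(h')] .$$

The other terms map $m\ge1$ into $m\ge2$. They contribute at most $2\sqrt{\epsilon\epsilon_2}$, where $\epsilon_2=\Pr(m\ge2)$.

To bound $\epsilon_2$, let $|\Xi\rangle$ be a pure premeasurement state. The orbital $\psi=U|0\rangle$ is occupied in it, so $\sum_{j\ge1}\psi_jc_j^\dagger c_0^\dagger|\Xi\rangle=0$. Separating the term $j=1$ and using Eq. (A1) gives

$$|\psi_1|\,\|c_1^\dagger c_0^\dagger\Xi\|\le\tfrac12\tau^2\,\|c_0^\dagger\Xi\| .$$

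Since $\|h^2|0\rangle\|\le2$, Taylor's formula gives $|\psi_1|\ge\tau-\tau^2$. Thus $\epsilon_2\le\tau^2\epsilon$ for $\tau\le1/2$. For larger $\tau$ we have $\epsilon_2\le\epsilon\le4\tau^2\epsilon$. In all cases,

$$E\le Q_0+4\tau\epsilon=(\lambda+4\tau)\epsilon-{\rm Tr}[G\,\mathcal L(\lambda-h')] . \tag{D2}$$

It remains to show that the last trace is nearly nonnegative.

### 2. Factorization of the energy

We use the classical spectral factorization of a positive periodic function. Fix $\lambda'$ with $2<\lambda'<\lambda$. Let $\Lambda(\omega)$ be smooth, real, compactly supported in $(-\lambda,\lambda)$, and equal to $\ln(\lambda-\omega)$ on $[-2,\lambda']$.

Since $2\pi/\tau\ge2\lambda$, we may extend $\Lambda$ periodically and write it as $\sum_n\Lambda_ne^{-in\tau\omega}$. Smoothness gives $|\Lambda_n|\le C\tau(1+|n|\tau)^{-3}$. Define

$$w(\zeta)=\exp\Big(\tfrac12\Lambda_0+\sum_{n\ge1}\Lambda_n\zeta^n\Big)=\sum_{n\ge0}w_n\zeta^n .$$

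Then $\sum|w_n|\le C$ and $\sum n|w_n|\le C/\tau$. The remainder $\vartheta(\omega)=\lambda-\omega-|w(e^{-i\omega\tau})|^2$ vanishes on $[-2,\lambda']$ and is bounded by $C+|\omega|$. We can now write

$$\lambda-h'=w(B)^\dagger w(B)+M+\vartheta(h'),\qquad M=w(V)^\dagger w(V)-w(B)^\dagger w(B). \tag{D3}$$

The first term contributes nonnegatively to the trace in Eq. (D2), because $B$ is a contraction and

$$\mathcal L\big(w(B)^\dagger w(B)\big)=w(B)^\dagger(\Pi-B^\dagger B)\,w(B)\ge0 .$$

For the second term, Duhamel's formula gives

$$B-V=i\int_0^\tau e^{-ih'(\tau-t)}|1\rangle\langle0|U(t)\Pi\,dt . \tag{D4}$$

Equation (A1) gives $\|\langle0|U(t)\Pi\|\le t$, so $\|B-V\|_1\le\tau^2/2$. Using $\|B^n-V^n\|_1\le n\|B-V\|_1$, we obtain $\|M\|_1\le C\tau$. By Eq. (D1),

$$\big|{\rm Tr}[G\,\mathcal L(M)]\big|=\big|{\rm Tr}[M(G-BGB^\dagger)]\big|\le C\tau\epsilon .$$

For the third term, $V$ commutes with $\vartheta(h')$. Hence

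$$\mathcal L\big(\vartheta(h')\big)=(V-B)^\dagger\vartheta(h')V+B^\dagger\vartheta(h')(V-B).$$

By Eq. (D4), its trace norm is at most $\tau^2\|\vartheta(h')|1\rangle\|$. The spectrum of $h'$ lies above $-2$. On it, $\vartheta(\omega)^2\le Ce^{\beta(\omega-\lambda')}$ for $\beta=\beta_0/\alpha$ and any fixed $\beta_0>0$. A shift by one site maps $h'$ to $h+\alpha$ and $|1\rangle$ to $|0\rangle$. Equation (A2) and $I_0(z)\le e^{z}$ then give

$$\|\vartheta(h')|1\rangle\|^2\le C\exp\frac{4\sinh(\beta_0/2)-\beta_0\lambda'}{\alpha}.$$

The exponent is negative for small $\beta_0$, because $\lambda'>2$.

Inserting the three estimates into Eq. (D2) gives $E\le(\lambda+C\tau)\epsilon+Ce^{-c/\alpha}$. Since $E=\nu\mu$ and $\epsilon\le\mu$, Eq. (16) follows.
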